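\documentclass[journal,onecolumn,letterpaper,10pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{Theo}{\bf Theorem}
\newtheorem{Lem}{\bf Lemma}
\newtheorem{Cor}{\bf Corollary}
\newtheorem{Propo}{\bf Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\bH}{\overline H}
\newcommand{\bI}{\overline I}
\newcommand{\bd}{\mathbf d}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\RMAN}{R_{\mathrm{MAN}}}
\allowdisplaybreaks

\begin{document}
\title{Optimal Coded Caching With Large Caches:\\
Uniqueness and Minimum File Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine every cache placement that attains a large-cache corner point of
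the coded caching tradeoff, allowing arbitrary nonlinear placement and
delivery.  A server holds $N$ files, each of $K$ users stores a fraction $t/K$
of the library, and one broadcast must serve all requests without error.  For
integers $t$ with $\max\{1,K/2-1\}\le t<K$ and for $N\ge K^2$, every code with
the optimal rate $(K-t)/(t+1)$ has exactly the placement of Maddah-Ali and
Niesen once the alphabet of each file is relabeled.  Such a code exists if and
only if the alphabet size is a perfect $\binom Kt$th power.  Between this
corner point and the next, every optimal code needs files of at least
$\binom Kt$ bits.  No form of coding can therefore remove the exponential
subpacketization at the optimal rate in this range.  The proof shows that
equality in an entropy bound forces each cache to partition the set of
libraries into product sets, and then recovers the subfiles by counting inside
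these sets.  For smaller caches, the same conclusions hold for all codes that
cache each file separately.
\end{abstract}

\section{Introduction}

Coded caching serves $K$ users with one broadcast by exploiting what they
stored before their requests were known \cite{MAN}.  When every cache holds a
fraction $t/K$ of a library of $N$ files, the scheme of Maddah-Ali and Niesen
(MAN) has rate $(K-t)/(t+1)$ and cuts each file into $\binom Kt$ pieces.  The
number of pieces, called the \emph{subpacketization}, is exponential in $K$ at
a fixed memory ratio and is a main obstacle to using the scheme.  We ask
whether any other code reaches the same rate with smaller files.

Earlier answers assume that the caches store unmodified packets
\cite{PDA,CYTJ,DSX,CHWW}.  This assumption is a real restriction.  At a
slightly larger rate, a coded placement needs exponentially fewer packets than
the uncoded construction of \cite{PDA}, as shown in \cite{CLTW}.  Entropy
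bounds cover all codes, and they prove that the MAN rate is optimal for large
caches and large libraries \cite[Theorem~4]{YMA2}.  They are homogeneous in the
file size, however, and a general code has no packets that could be counted.

We recover the packets from the code itself.  The libraries that give the same
content of a cache form a \emph{cell} of that cache.  We show that every cell
of an optimal large-cache code is a product set.  Fixing $K-t$ caches and all
files but one then leaves a set that we call a \emph{line}.  Each file has
$\binom Kt$ line directions.  When a user requests that file, each direction
preserves either the user's cache or the broadcast.  Decodability makes the two
kinds of direction independent, and Pascal's rule counts the libraries that the
lines reach.  At a corner point the count is exact, and the lines are the
coordinate lines of a decomposition into subfiles.

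The paper has three results.
\begin{itemize}[leftmargin=*]
\item \emph{A file-size bound for all codes.}  Let each cache hold $M<N$ files,
and put $t=\lfloor KM/N\rfloor$.  If $t\ge\max\{1,K/2-1\}$ and $N\ge K^2$, then
every zero-error code with the optimal rate has files of at least $\binom Kt$
bits.  This covers every $M\in[N/2,N)$.

\item \emph{Uniqueness of the optimal placement.}  At the corner points of this
range, every optimal placement is the MAN placement up to a relabeling of each
file and each cache.  This determines exactly which file alphabets admit an
optimal code.

\item \emph{Extensions to smaller caches.}  Both conclusions hold for all codes
at $M=N/K$ when $N\ge K^3$.  For $N>K$ and every $t\ge1$, they hold for codes
of MAN rate that cache each file separately through arbitrary maps.
\end{itemize}

To our knowledge, these are the first lower bounds of order $\binom Kt$ on the
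file size that allow arbitrary placement and delivery.  They concern the exact
optimal rate.  They do not address near-optimal rates, or unrestricted codes at
the corner points $1<t<K/2-1$.

\subsection{Related work}

The MAN rate is optimal among uncoded placements when $N\ge K$
\cite{WTP,YMA1}.  For unrestricted placement, Yu, Maddah-Ali, and Avestimehr
determined the tradeoff within a factor of about two \cite{YMA2}.  For large
libraries, their Theorems~2 and~4 match the MAN rate when $M\le N/K$ and on the
upper half of the memory range.  The optimal rate in our setting is thus due to
them, and our subject is the set of codes that attain it.  With few files, coded
placement does lower the rate \cite{TC,GV}, even for large caches \cite{VRJ}.

Finite file sizes were studied in \cite{SJTLD}, which gives lower bounds for
random uncoded placement with clique-cover delivery.  Placement delivery arrays
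describe uncoded schemes that broadcast sums of packets.  Yan, Cheng, Tang, and
Chen proved that a regular array with the MAN gain has at least $\binom Kt$ rows
\cite{PDA}, and \cite{CYTJ} treats general arrays of minimum rate.  Do Duc,
Shao, and Xing showed that an optimal symmetric uncoded scheme has a packet
number divisible by $\binom Kt$ \cite{DSX}.  These are the closest earlier
results.  Further bounds for uncoded schemes at a given subpacketization appear
in \cite{SZG,CKSB,CHWW}.

Many constructions accept a larger rate in exchange for fewer packets.  They use
arrays \cite{PDA}, hypergraphs \cite{SZG}, linear block codes \cite{TR},
projective geometry \cite{CKSB}, or linearly coded caches \cite{CLTW}.  Our
results show that, for large caches and libraries, some loss of rate is
unavoidable for every construction with smaller files.

\section{System Model}

Let $N\ge K\ge2$.  We use $[n]\triangleq\{1,\ldots,n\}$ and
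$[a:b]\triangleq\{a,\ldots,b\}$, with $[0]=\varnothing$.  A set in a subscript
denotes a tuple, and complements of user sets are taken in $[K]$.  Logarithms
have base two.

The files $W_1,\ldots,W_N$ are independent and uniform on a finite alphabet
$\cQ$ of size $q\ge2$.  The \emph{file size} is $F\triangleq\log q$ bits and
need not be an integer.  A \emph{library} is a point $w\in\cQ^N$.  A code
consists of arbitrary functions of the library: a cache content $Z_k$ for each
user $k\in[K]$ and a broadcast $X_{\bd}$ for each demand vector $\bd\in[N]^K$.
Every user knows $\bd$ and must decode without error, so
\begin{align}
H(W_{d_k}\mid Z_k,X_{\bd})=0,\qquad k\in[K],\quad \bd\in[N]^K.
\label{eq:decode}
\end{align}
The code \emph{meets} the memory-rate pair $(M,R)$ if
\begin{align}
H(Z_k)\le MF,\qquad H(X_{\bd})\le RF
\label{eq:budget}
\end{align}
for all $k$ and $\bd$.  Our proofs use only the set $\cD$ of demand vectors with
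distinct entries.  For $A\subseteq[K]$, put $\bd(A)\triangleq\{d_k:k\in A\}$.

\begin{Remark}[Scope of the model]
Condition~\eqref{eq:budget} holds for fixed-length codes, and for prefix codes
under average-length constraints.  A randomized fixed-length code with zero
error gives a code in our sense for each value of its seed that has positive
probability.
\end{Remark}

Throughout, $N/K\le M<N$, and
\begin{align*}
t\triangleq\lfloor KM/N\rfloor\in[K-1],\qquad
m\triangleq K-t,\qquad
\lambda\triangleq t+1-KM/N\in(0,1].
\end{align*}
The memory $M$ is a \emph{corner point} if $\lambda=1$.  Let $\cT$ be the family
of $t$-subsets of $[K]$.  At a corner point, the MAN scheme splits file $a$ into
equal subfiles $W_{a,T}$, $T\in\cT$, with values in a cyclic group.  User $k$
stores the subfiles with $k\in T$.  For each $(t+1)$-set $S\subseteq[K]$, the
server sends $\sum_{j\in S}W_{d_j,S\setminus\{j\}}$.  Memory sharing gives the
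rate
\begin{align}
\RMAN(M)=\lambda\frac{K-t}{t+1}+(1-\lambda)\frac{K-t-1}{t+2}.
\label{eq:man}
\end{align}
Checking $\lambda=0$ and $\lambda=1$ shows that
\begin{align}
\binom{t+2}{2}\RMAN(M)+\binom m2=\binom{K+1}{2}\Bigl(1-\frac MN\Bigr).
\label{eq:segment}
\end{align}

\begin{Def}[Tight code and product placement]
A code is \emph{tight} if it meets $(M,\RMAN(M))$.  A \emph{cell} of a function
on $\cQ^N$ is a nonempty level set.  A placement is a \emph{product placement}
if every cell of every $Z_k$ has the form $Q_1\times\cdots\times Q_N$ with
$Q_a\subseteq\cQ$.
\end{Def}

If the files are cached separately, meaning that
$Z_k=(\phi_{k,1}(W_1),\ldots,\phi_{k,N}(W_N))$ for arbitrary maps $\phi_{k,a}$,
then the placement is a product placement.

\section{Equality Structure of Tight Codes}
\label{sec:structure}

We first prove a converse that retains two nonnegative remainders.  One measures
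the dependence between the files given a cache, and its vanishing gives product
cells.  The other measures the part of a broadcast that successive decoding does
not use.  Its vanishing determines how the broadcast changes along lines.

\subsection{Averaged entropies and a converse with remainder}

Permutations $\sigma$ of $[K]$ and $\pi$ of $[N]$ relabel an entropy expression
by replacing $Z_k$, $W_a$, and $X_{\bd}$ with $Z_{\sigma(k)}$, $W_{\pi(a)}$, and
$X_{\bd'}$, where $d'_{\sigma(k)}=\pi(d_k)$.  We write $\bH$ and $\bI$ for
averages over all relabelings.  This is the usual symmetry reduction
\cite{Tian}, applied to the entropies so that the code and its file size stay
fixed.  The averages obey the Shannon inequalities and \eqref{eq:decode}.  If
the average of a nonnegative expression is zero, then the expression is zero
under every relabeling.  With $X\triangleq X_{(1,\ldots,K)}$, define
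\begin{align*}
e_k(b)&\triangleq\bH(W_{[N]}\mid Z_{[k]},W_{[b]}),&
r_k&\triangleq\bH(X\mid Z_{[k]},W_{[k]}),&
\iota_k&\triangleq\bI(X;Z_k\mid Z_{[k-1]},W_{[k-1]}).
\end{align*}
Expanding $\bI(X;Z_k,W_k\mid Z_{[k-1]},W_{[k-1]})$ and using \eqref{eq:decode}
gives
\begin{align}
r_{k-1}-r_k=e_k(k-1)-e_k(k)+\iota_k,\qquad k\in[K].
\label{eq:successive}
\end{align}
This is the standard successive-decoding step behind the converses in
\cite{WTP,YMA1,YMA2}.

\begin{Lem}[Block converse with remainder]
\label{lem:block}
Let $k\ge0$, $s\ge1$, $L\ge0$, and $n\ge1$ be integers with $k+s+L=K$ and
$\beta\triangleq N-nL\ge k+s$.  Put $b_j\triangleq\beta+jn$ and
\begin{align}
\Delta\triangleq\sum_{j=0}^{L-1}\bigl[e_k(b_j)-e_{k+1}(b_j)\bigr]
-s\,e_{k+1}(\beta)+n\binom{s+1}{2}r_{k+1}.
\label{eq:Delta}
\end{align}
Every code satisfies $\Delta\ge0$ and
\begin{align}
\Delta\ge n\,r_{k+1}
-\sum_{j=1}^{L}\bigl[e_{k+j+1}(b_{j-1})-e_{k+j+1}(b_j)\bigr].
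\label{eq:remainder}
\end{align}
\end{Lem}

\begin{IEEEproof}[Proof sketch]
Divide the last $nL$ files into $L$ blocks.  In each of $s$ rounds, $L$ users
decode one block each, and the others request files from $[\beta]$.  The
assignment shifts by one user between rounds.  The conditional entropies of the
blocks telescope in each round, which gives $\Delta\ge0$.  Replacing the last
round by a chain rule for the caches gives \eqref{eq:remainder}.
\end{IEEEproof}

The rate bound implied by $\Delta\ge0$ at $k=0$ is the supporting line
established in \cite[Theorem~4]{YMA2}.  We need the form above to analyze
equality.

\subsection{Product cells}

\begin{Propo}[Tightness forces a product placement]
\label{prop:product}
A tight code has a product placement under either of the following conditions.
\begin{enumerate}[label=(\alph*),leftmargin=2.1em]
\item $K\le2t+2$ and $N\ge K^2$.
\item $M=N/K$ and $N\ge K^3$.
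\end{enumerate}
\end{Propo}

\begin{IEEEproof}[Proof sketch]
Let $\delta=\bH(W_1\mid Z_1)-\bH(W_{[N]}\mid Z_1)/N\ge0$.  A positive $\delta$
makes a cache more informative after some files are revealed, but it also
increases what the user needs from a single broadcast.  Under either condition
the second effect is larger, so tightness forces $\delta=0$.  The files are then
independent given each cache.
\end{IEEEproof}

An intersection of product sets is a product set.  For a product placement, the
files are therefore independent given any collection of caches, and
\begin{align}
e_k(b)=(N-b)h_k,\qquad h_k\triangleq\bH(W_1\mid Z_{[k]}),\qquad h_0=F.
\label{eq:linear}
\end{align}

\begin{Lem}[Equality conditions]
\label{lem:equality}
A tight code with a product placement satisfies
\begin{align}
h_1=\Bigl(1-\frac MN\Bigr)F,\qquad
r_m=0,\qquad \iota_m=0,\qquad
h_m\ge\frac{\lambda F}{\binom Kt}.
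\label{eq:equality}
\end{align}
\end{Lem}

\begin{IEEEproof}[Proof sketch]
Take $s=t+1$ and $n=1$ in Lemma~\ref{lem:block}.  At $k=0$, tightness gives
$\Delta=0$, and \eqref{eq:remainder} makes successive decoding exact.  The
inequalities $\Delta\ge0$ for $k\in[0:m-1]$ then form a recurrence that bounds
$h_m$ from below.
\end{IEEEproof}

\subsection{Lines and components}
\label{sec:lines}

In this subsection, the code is tight, its placement is a product placement, and
$N\ge K+1$.

\begin{Def}[Line]
For $a\in[N]$ and $T\in\cT$, the \emph{$(a,T)$-line} through a library $w$ is
\begin{align*}
\Lambda_{a,T}(w)\triangleq
\{w':w'_b=w_b\text{ for all }b\ne a,\ Z_k(w')=Z_k(w)\text{ for all }k\notin T\}.
\end{align*}
\end{Def}

For fixed $(a,T)$, these lines partition $\cQ^N$.  In the MAN scheme, an
$(a,T)$-line is obtained by varying the subfile $W_{a,T}$.

\begin{Lem}[Broadcasts along lines]
\label{lem:lines}
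Let $\bd\in\cD$ and $w\in\cQ^N$.
\begin{enumerate}[label=(\roman*),leftmargin=2.1em]
\item If $a\notin\bd(T^{\rm c})$, then $X_{\bd}$ is constant on every
$(a,T)$-line.
\item Let $S\subseteq[K]$ have $t+1$ elements.  For each $j\in S$, the map
$X_{\bd}$ is injective on $\Lambda_{d_j,S\setminus\{j\}}(w)$, and the image does
not depend on $j$.
\item All lines through $w$ have the same size $\nu(w)$.  The function $\nu$ is
constant on every line, and $\mathbb E\log\nu(W_{[N]})=h_m$.
\end{enumerate}
\end{Lem}

\begin{IEEEproof}[Proof sketch]
Part~(i) follows from $r_m=0$.  Together with $\iota_m=0$, this identity shows
that each image in~(ii) is the set of values of $X_{\bd}$ compatible with the
caches and requested files of the users outside $S$.  Varying $S$ and $\bd$
gives~(iii).
\end{IEEEproof}

An \emph{$a$-fiber} is the set of $q$ libraries obtained by fixing every file
other than $a$.  For disjoint $A,B\subseteq[K]$, let
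\begin{align*}
\cT(A,B)\triangleq\{T\in\cT:T\cap A=\varnothing,\ B\subseteq T\}.
\end{align*}
Two points of an $a$-fiber lie in the same \emph{$(A,B)$-component} if a sequence
of $(a,T)$-lines with $T\in\cT(A,B)$ joins them.  The function $\nu$ is constant
on each component.  We abbreviate $A\cup\{j\}$ as $A+j$.

\begin{Lem}[Component growth]
\label{lem:growth}
Every $(A,B)$-component has at least $\nu^{|\cT(A,B)|}$ points, where $\nu$ is
its common line size.
\end{Lem}

\begin{IEEEproof}[Proof sketch]
Let a user $j\notin A\cup B$ request file $a$.  Lines with $j\in T$ preserve the
broadcast, and lines with $j\notin T$ preserve $Z_j$.  These two values determine
the file, so the sizes generated by the two families multiply.
\end{IEEEproof}

\begin{Example}[Four users]
Let $K=4$ and $t=2$, and let user $1$ request file $a$.  The directions
$\{1,2\},\{1,3\},\{1,4\}$ reach at least $\nu^3$ libraries with a common
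broadcast.  These libraries have distinct values of $Z_1$.  From each of them,
the directions $\{2,3\},\{2,4\},\{3,4\}$ reach at least $\nu^3$ libraries without
changing $Z_1$.  Hence $q\ge\nu^6$.
\end{Example}

\begin{Propo}[Subfile coordinates]
\label{prop:coordinates}
Suppose that $\nu$ is constant and $q=\nu^{\binom Kt}$.  For each file $a$ there
is a bijection $V_a=(V_{a,T})_{T\in\cT}:\cQ\to[\nu]^{\cT}$ such that, for all $w$
and $T$, the line $\Lambda_{a,T}(w)$ is obtained from $w$ by varying only the
coordinate $V_{a,T}(w_a)$.
\end{Propo}

\begin{IEEEproof}[Proof sketch]
Lemma~\ref{lem:growth} now holds with equality, so each component is a grid.  The
grid structure shows that the lines of a file do not depend on the other files.
Lemma~\ref{lem:lines}(ii) makes the lines in parallel slices of a grid correspond
to one another.  Projecting onto a slice once for each user outside $T$ then
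defines $V_{a,T}$.
\end{IEEEproof}

Lemmas~\ref{lem:block} and~\ref{lem:equality} and Proposition~\ref{prop:product}
are proved in full in Appendix~\ref{app:entropy}.  The statements on lines are
proved in Appendix~\ref{app:lines}.

\section{File-Size Bounds and Uniqueness}

The results of this section hold under any one of the following hypotheses.
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item $K\le2t+2$ and $N\ge K^2$.
\item $M=N/K$ and $N\ge K^3$.
\item The placement is a product placement and $N\ge K+1$.
\end{enumerate}
The first two do not restrict the code.  Under either of them, $\RMAN(M)$ is the
optimal rate \cite[Theorems~2 and~4]{YMA2}, so the tight codes are the optimal
codes.  By Proposition~\ref{prop:product}, a tight code that satisfies (H1) or
(H2) also satisfies (H3).  Lemma~\ref{lem:equality} and
Section~\ref{sec:lines} therefore apply in all three cases.

\subsection{File size along the tradeoff}

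\begin{Theo}[File-size bound for arbitrary codes]
\label{thm:size}
Under (H1), (H2), or (H3), every tight code has
\begin{align}
F\ge\binom Kt\ \text{bits}.
\end{align}
\end{Theo}

\begin{IEEEproof}
Lemma~\ref{lem:growth} with $A=B=\varnothing$ gives
\begin{align}
\binom Kt\log\nu(w)\le F,\qquad w\in\cQ^N.
\label{eq:upper}
\end{align}
Lemmas~\ref{lem:equality} and~\ref{lem:lines}(iii) give
\begin{align}
\binom Kt\,\mathbb E\log\nu(W_{[N]})\ge\lambda F>0.
\label{eq:lower}
\end{align}
The integer $\nu(w)$ is therefore at least two for some $w$.  Apply
\eqref{eq:upper} to this library.
\end{IEEEproof}

\subsection{Uniqueness at the corner points}

\begin{Theo}[Uniqueness of the MAN placement]
\label{thm:unique}
Let $M=Nt/K$, and consider a tight code under (H1), (H2), or (H3).  Then
$q=\nu^{\binom Kt}$ for an integer $\nu\ge2$, and there are bijections
$V_a:\cQ\to[\nu]^{\cT}$ whose subfiles $W_{a,T}\triangleq V_{a,T}(W_a)$ have the
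following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.1em]
\item For every $k$, the cache $Z_k$ and the tuple
$U_k\triangleq(W_{a,T}:a\in[N],\ k\in T)$ determine each other.
\item For every $\bd\in\cD$, the broadcast $X_{\bd}$ is a function of
$(W_{d_j,T}:j\in[K],\ j\notin T)$.
\end{enumerate}
\end{Theo}

\begin{IEEEproof}
Here $\lambda=1$.  Every library has positive probability, so \eqref{eq:lower}
forces equality in \eqref{eq:upper} for all $w$.  Take the bijections of
Proposition~\ref{prop:coordinates}.  By the definition of a line, changing a
subfile $W_{a,T}$ with $k\notin T$ leaves $Z_k$ unchanged.  Thus $Z_k$ is a
function of $U_k$, and
\begin{align*}
H(Z_k)\le H(U_k)=N\binom{K-1}{t-1}\log\nu=MF.
\end{align*}
By \eqref{eq:linear} and \eqref{eq:equality}, the average of $H(Z_k)$ over the
users is $N(F-h_1)=MF$.  Hence $H(U_k\mid Z_k)=0$ for every $k$, which
proves~(i).  Part~(ii) is Lemma~\ref{lem:lines}(i) written in these coordinates.
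\end{IEEEproof}

\begin{Cor}[Alphabets that admit an optimal code]
Let $t\in[K-1]$.  Suppose that $K\le2t+2$ and $N\ge K^2$, or that $t=1$ and
$N\ge K^3$.  A code meeting $(Nt/K,(K-t)/(t+1))$ exists if and only if $q$ is a
perfect $\binom Kt$th power.  For files consisting of an integer number $F$ of
bits, it exists if and only if $\binom Kt$ divides $F$.
\end{Cor}

\begin{IEEEproof}
Theorem~\ref{thm:unique} gives necessity.  If $q=\nu^{\binom Kt}$, use the MAN
scheme over $\mathbb Z_\nu$.
\end{IEEEproof}

\begin{Example}[Half of the library in each cache]
For even $K$, $N\ge K^2$, and $M=N/2$, the optimal rate is $K/(K+2)$.  The least
file size at this rate is exactly $\binom K{K/2}\ge2^K/(K+1)$ bits.  For $K=6$,
rate $3/4$ needs $20$ bits, whereas an array in \cite{PDA} reaches rate one with
$4$ bits.  For $K=40$, the optimal rate needs more than $10^{11}$ bits per file.
\end{Example}

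\begin{Remark}[Freedom in the delivery]
The delivery maps are not unique.  Each sum in the MAN broadcast can be replaced
by any map $[\nu]^{t+1}\to[\nu]$ that is bijective in each argument.
\end{Remark}

\section{Conclusion}

For $N\ge K^2$ and caches that hold at least half of the library, every
zero-error code with the optimal rate needs files of at least $\binom Kt$ bits.
At each corner point in this range, the MAN placement is the only optimal
placement up to relabeling.  Equality in the converse first forces product cells,
and the lines inside those cells then supply the subfiles.

The large-cache assumption is used only to obtain product cells.  Whether every
tight code with a large library has a product placement for $1<t<K/2-1$ remains
open.  We have also not determined the exact minimum file size strictly between
corner points.

\appendices

\section{Proofs of the Entropy Bounds and the Product Property}
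\label{app:entropy}

\subsection{The block converse}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:block}]
Write $H'$ for $\bH$ with $Z_{[k]}$ added to the conditioning, and put
$Z'_u\triangleq Z_{k+u}$ for $u\in[s+L]$.  Let $G_j\triangleq[b_{j-1}+1:b_j]$ and
$P_j\triangleq W_{[b_j]}$.  Thus $P_0=W_{[\beta]}$, and $P_L$ is the whole
library.

Round $i\in[s]$ consists of $n$ demand vectors.  For each $j\in[L]$, user
$k+s+1-i+j$ is \emph{active} and requests the $n$ files of $G_j$, one in each
vector.  The other $k+s$ users request distinct files from $[\beta]$.  All these
vectors belong to $\cD$.  Let $Y_i$ collect the $in$ broadcasts of the first $i$
rounds, with $Y_0$ empty.

Suppose that user $k+u$ is inactive in the first $i$ rounds.  In those rounds,
the users in $[k]\cup\{k+u\}$ request files contained in $P_0$.  Each broadcast
in $Y_i$ therefore satisfies $H'(X_{\bd}\mid Z'_u,P_0)\le r_{k+1}$, and
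\begin{align}
H'(P_L\mid Z'_u,P_0,Y_i)\ge e_{k+1}(\beta)-in\,r_{k+1}.
\label{eq:inactive}
\end{align}

For $i\in[0:s]$, define
\begin{align*}
\Phi_i\triangleq\sum_{j=1}^{L}H'(Z'_{s-i+j}\mid P_{j-1},Y_i).
\end{align*}
The caches are functions of the library, so $\Phi_0$ is the first sum in
\eqref{eq:Delta}.  For $i\in[s]$, the pair $(Z'_{s+1-i+j},Y_i)$ determines
$W_{G_j}$.  Hence
\begin{align}
\Phi_{i-1}
&\ge\sum_{j=1}^{L}H'(Z'_{s+1-i+j}\mid P_{j-1},Y_i)\notag\\
&=\sum_{j=1}^{L}\bigl[H'(W_{G_j}\mid P_{j-1},Y_i)
  +H'(Z'_{s+1-i+j}\mid P_j,Y_i)\bigr]\notag\\
&=H'(P_L\mid P_0,Y_i)+\Phi_i-H'(Z'_{s+1-i}\mid P_0,Y_i)\notag\\
&=\Phi_i+H'(P_L\mid Z'_{s+1-i},P_0,Y_i)\notag\\
&\ge\Phi_i+e_{k+1}(\beta)-in\,r_{k+1}.
\label{eq:round}
\end{align}
The third line shifts the summation index and uses that a cache has zero entropy
given $P_L$.  The last line is \eqref{eq:inactive}, since user $k+s+1-i$ is
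inactive in the first $i$ rounds.  Summing \eqref{eq:round} over $i\in[s]$ and
using $\Phi_s\ge0$ gives $\Delta\ge0$.

For \eqref{eq:remainder}, apply the chain rule to the sequence
$Z'_2,W_{G_1},\ldots,Z'_{L+1},W_{G_L}$:
\begin{align*}
H'(P_L\mid Z'_1,P_0,Y_{s-1})
&=\sum_{j=1}^{L}\bigl[H'(Z'_{j+1}\mid Z'_{[j]},P_{j-1},Y_{s-1})
 +H'(W_{G_j}\mid Z'_{[j+1]},P_{j-1},Y_{s-1})\bigr]\\
&\le\Phi_{s-1}+\sum_{j=1}^{L}\bigl[e_{k+j+1}(b_{j-1})-e_{k+j+1}(b_j)\bigr].
\end{align*}
User $k+1$ is never active, so \eqref{eq:inactive} bounds the left side from
below by $e_{k+1}(\beta)-(s-1)n\,r_{k+1}$.  Add \eqref{eq:round} for
$i\in[s-1]$.  The total coefficient of $n\,r_{k+1}$ is
$\binom s2+s-1=\binom{s+1}2-1$, which gives \eqref{eq:remainder}.
\end{IEEEproof}

\subsection{The product property}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:product}]
Write $R=\RMAN(M)$, and put
\begin{align*}
v\triangleq e_1(0)/N,\qquad \delta\triangleq\bH(W_1\mid Z_1)-v.
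\end{align*}
The budgets give $v\ge(1-M/N)F$ and $r_0\le RF$.  Subadditivity gives
$\delta\ge0$ and $\bH(W_{[b]}\mid Z_1)\le b(v+\delta)$.  Together with
\eqref{eq:successive} and $e_0(b)=(N-b)F$, this yields
\begin{align}
e_1(b)\ge(N-b)v-b\delta,\qquad
e_0(b)-e_1(b)\le(N-b)(F-v)+b\delta,\qquad
r_1\le r_0-v-\delta.
\label{eq:delta-bounds}
\end{align}
It suffices to prove $\delta=0$.  Indeed, we then have
$\sum_aH(W_a\mid Z_k)=H(W_{[N]}\mid Z_k)$ for every $k$.  The files are
independent given each value of $Z_k$, so the corresponding cell is the product
of its projections.

\emph{Condition (a).}  Put $s=t+1$ and $L=m-1$.  If $L=0$, then $R=1-M/N$, and
$RF\ge r_0\ge v+\delta\ge RF+\delta$.  Assume $L\ge1$.  The condition
$K\le2t+2$ means $L\le s$, so $L\le K/2$.  Take $n=\lfloor(N-s)/L\rfloor$.  Then
$s\le\beta\le K-1$, and $n\ge2K-1$ because
\begin{align*}
N-s\ge K(K-1)+L\ge L(2K-1).
\end{align*}
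Insert \eqref{eq:delta-bounds} into \eqref{eq:Delta} with $k=0$.  The identities
\begin{align*}
\binom{L+1}2+sL+\binom{s+1}2=\binom{K+1}2,\qquad
\binom{s+1}2-\binom L2=\frac{K(s-L+1)}2
\end{align*}
give
\begin{align*}
0\le\Delta\le
n\left[\binom{L+1}2F+\binom{s+1}2r_0-\binom{K+1}2v\right]
-K\left[\frac{n(s-L+1)}2-\beta\right]\delta.
\end{align*}
The first bracket is at most zero by \eqref{eq:segment}.  The second is at least
$(2K-1)/2-(K-1)=1/2$.  Hence $\delta=0$.

\emph{Condition (b).}  Here $F-v\le F/K$ and $R=(K-1)/2$.  Subadditivity, first
over the files and then over the caches, gives for $k\ge2$
\begin{align*}
e_k(k-1)-e_k(k)
&\ge\frac{e_k(k-1)}{N-k+1}
\ge F-\frac{k\,[e_0(k-1)-e_1(k-1)]}{N-k+1}\\
&\ge F-k(F-v)-\frac{k(k-1)}{N-K+1}\,\delta.
\end{align*}
For $k=1$, the left side equals $F-(F-v)+\delta$.  Summing
\eqref{eq:successive} over $k\in[K]$ gives
\begin{align*}
RF\ge r_0\ge KF-\binom{K+1}2\frac FK
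+\left[1-\frac{K^3-K}{3(N-K+1)}\right]\delta
\ge RF+\frac23\,\delta.
\end{align*}
Again $\delta=0$.
\end{IEEEproof}

\subsection{The equality conditions}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:equality}]
Write $R=\RMAN(M)$ and $s=t+1$.  For $k\in[0:m-1]$, apply Lemma~\ref{lem:block}
with $L=m-1-k$ and $n=1$.  Its hypothesis holds because $N\ge K$.  Call the
resulting quantity $\Delta_k$.  By \eqref{eq:linear}, identity
\eqref{eq:successive} becomes
\begin{align}
r_{k+1}=r_k-h_{k+1}-\iota_{k+1}.
\label{eq:step}
\end{align}
Substituting \eqref{eq:linear} and \eqref{eq:step} into \eqref{eq:Delta} gives
\begin{align}
\Delta_k+\binom{s+1}2\iota_{k+1}
=\binom{L+1}2h_k+\binom{s+1}2r_k-\binom{s+L+1}2h_{k+1}.
\label{eq:level}
\end{align}

At $k=0$, we have $r_0\le RF$ and $h_1\ge(1-M/N)F$.  By \eqref{eq:segment}, the
right side of \eqref{eq:level} is at most zero.  Both terms on the left are
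nonnegative.  Therefore
\begin{align*}
\Delta_0=\iota_1=0,\qquad r_0=RF,\qquad h_1=(1-M/N)F.
\end{align*}
Inequality~\eqref{eq:remainder} now gives $r_1\le\sum_{j=2}^mh_j$, while
\eqref{eq:step} gives $r_1=r_m+\sum_{j=2}^m(h_j+\iota_j)$.  Hence $r_m=0$ and
$\iota_1=\cdots=\iota_m=0$.

To bound $h_m$, define $E_k\triangleq(s+1)r_k-(m-1-k)h_k$ for $k\in[0:m]$.  For
$k<m$ and $L=m-1-k$, identity~\eqref{eq:step} gives
$E_{k+1}=(s+1)r_k-(s+L)h_{k+1}$.  Eliminating $h_{k+1}$ through \eqref{eq:level}
yields
\begin{align*}
(s+L+1)E_{k+1}=(L+1)E_k+2\Delta_k,
\qquad\text{so}\qquad
E_{k+1}\ge\frac{m-k}{K+1-k}\,E_k.
\end{align*}
We have $E_m=h_m$, and \eqref{eq:man} gives
$E_0=[(t+2)R-(K-t-1)]F=\lambda F(K+1)/(t+1)$.  Multiplying the $m$ factors gives
\begin{align*}
h_m\ge\frac{E_0}{\binom{K+1}{m}}
=\frac{\lambda F(K+1)}{(t+1)\binom{K+1}{t+1}}
=\frac{\lambda F}{\binom Kt}.
\end{align*}
\end{IEEEproof}

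\section{Proofs for Lines, Components, and Coordinates}
\label{app:lines}

\subsection{Broadcasts along lines}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:lines}]
Since $r_m=0$, the broadcast $X_{\bd}$ is a function of $(Z_A,W_{\bd(A)})$ for
every $m$-set $A$ and every $\bd\in\cD$.  Taking $A=T^{\rm c}$ proves~(i).

For~(ii), let $A=S^{\rm c}$, so that $|A|=m-1$.  Let $C$ be the cell of
$(Z_A,W_{\bd(A)})$ containing $w$.  For $j\in S$, let $C_j\subseteq C$ be the
subset on which $Z_j=Z_j(w)$.  Since $\iota_m=0$, the variables $X_{\bd}$ and
$Z_j$ are independent on $C$.  Thus $X_{\bd}(C_j)=X_{\bd}(C)$.

The line $\Lambda\triangleq\Lambda_{d_j,S\setminus\{j\}}(w)$ lies in $C_j$.
Given $w'\in C_j$, form $w''$ from $w$ by replacing file $d_j$ with $w'_{d_j}$.
The set $C_j$ is a product, so $w''\in C_j$ and hence $w''\in\Lambda$.  The
libraries $w'$ and $w''$ agree on $(Z_{A+j},W_{\bd(A+j)})$, so they give the same
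broadcast.  Therefore $X_{\bd}(\Lambda)=X_{\bd}(C_j)=X_{\bd}(C)$, which does not
depend on $j$.  The map is injective on $\Lambda$ because $Z_j$ is constant there
and user $j$ decodes file $d_j$.

For~(iii), call $T,T'\in\cT$ adjacent if $|T\cup T'|=t+1$.  For adjacent $T,T'$
and distinct files $a,b$, part~(ii) with $S=T\cup T'$ and a suitable $\bd$ gives
$|\Lambda_{a,T}(w)|=|\Lambda_{b,T'}(w)|$.  Every $T$ has an adjacent set, and
$N\ge3$, so the size does not depend on $a$.  Any two $t$-sets are joined by a
chain of adjacent sets, so it does not depend on $T$.  At each point of a line,
$\nu$ equals the size of that line, so $\nu$ is constant on it.  Finally, given
$Z_{T^{\rm c}}=Z_{T^{\rm c}}(w)$, file $a$ is uniform on the $a$th factor of a
product cell.  This factor has $\nu(w)$ elements, which gives
$h_m=\mathbb E\log\nu(W_{[N]})$.
\end{IEEEproof}

\subsection{Component growth and its equality case}

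\begin{IEEEproof}[Proof of Lemma~\ref{lem:growth}]
Use induction on $K-|A|-|B|$.  If $A\cup B=[K]$, then
$\cT(A,B)\subseteq\{B\}$, and the component is a line or a point.  Otherwise,
choose $j\notin A\cup B$ and $\bd\in\cD$ with $d_j=a$.  Let $\Gamma$ be an
$(A,B)$-component, and let $\Gamma'\subseteq\Gamma$ be any $(A,B+j)$-component.

By Lemma~\ref{lem:lines}(i), $X_{\bd}$ is constant on $\Gamma'$.  Since user $j$
decodes file $a$, the points of $\Gamma'$ have distinct values of $Z_j$.  The
cache $Z_j$ is constant on each $(A+j,B)$-component.  The $(A+j,B)$-components
through the points of $\Gamma'$ are therefore disjoint subsets of $\Gamma$.  The
induction hypothesis gives
\begin{align}
|\Gamma|\ge|\Gamma'|\,\nu^{|\cT(A+j,B)|}
\ge\nu^{|\cT(A,B+j)|+|\cT(A+j,B)|}=\nu^{|\cT(A,B)|}.
\label{eq:pascal}
\end{align}
\end{IEEEproof}

\begin{Lem}[Grid structure]
\label{lem:grid}
Suppose that $\nu$ is constant and $q=\nu^{\binom Kt}$.  Every $a$-fiber is a
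single $(\varnothing,\varnothing)$-component.  Let $\Gamma$ be an
$(A,B)$-component of an $a$-fiber, let $j\notin A\cup B$, and let $\bd\in\cD$
have $d_j=a$.  Then the $(A,B+j)$-components in $\Gamma$ are the level sets of
$X_{\bd}$ on $\Gamma$.  Each of them meets each $(A+j,B)$-component in $\Gamma$
in exactly one point.
\end{Lem}

\begin{IEEEproof}
Call an $(A,B)$-component \emph{exact} if it has $\nu^{|\cT(A,B)|}$ points.  By
Lemma~\ref{lem:growth}, an $(\varnothing,\varnothing)$-component has at least $q$
points.  It is thus the whole fiber and is exact.

If $\Gamma$ is exact, then equality holds throughout \eqref{eq:pascal} for every
choice of $j$ and $\Gamma'$.  So $\Gamma'$ is exact, and the disjoint
$(A+j,B)$-components through its points are exact and cover $\Gamma$.  Induction
on $|A|+|B|$ shows that all components are exact, and the intersection claim
follows.

The broadcast is constant on $\Gamma'$.  Suppose that $y\in\Gamma$ gives the same
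broadcast.  The $(A+j,B)$-component of $y$ meets $\Gamma'$ in a point $y'$.  The
points $y$ and $y'$ agree on $(Z_j,X_{\bd})$, so $y=y'$ by \eqref{eq:decode}.
Hence $\Gamma'$ is a level set.
\end{IEEEproof}

\subsection{Construction of the coordinates}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:coordinates}]
Identify each $a$-fiber with $\cQ$ through the value of file $a$.

\emph{1) Lines do not depend on the fiber.}  Suppose that file $c$ is not
requested in $\bd\in\cD$.  By Lemma~\ref{lem:lines}(i), $X_{\bd}$ is constant on
all $(c,T)$-lines.  These lines connect each $c$-fiber, so $X_{\bd}$ does not
depend on file $c$.

On an $a$-fiber, let $\Pi_{a,j}$ be the partition of $\cQ$ into
$(\varnothing,\{j\})$-components.  By Lemma~\ref{lem:grid}, it is the partition
into level sets of $X_{\bd}$ for every $\bd\in\cD$ with $d_j=a$.  Given $c\ne a$,
we can choose such a vector that omits $c$, because $N\ge K+1$.  Thus $\Pi_{a,j}$
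does not change with file $c$, and it is the same on all $a$-fibers.

The $(a,T)$-lines are the $(\varnothing,T)$-components.  Apply
Lemma~\ref{lem:grid} with $A=\varnothing$, adding the elements of $T$ to $B$ one
at a time.  It shows that these lines are the classes of the common refinement of
the partitions $\Pi_{a,j}$, $j\in T$.  They therefore form a fixed partition of
$\cQ$, whose classes we call the $T$-lines of file $a$.

\emph{2) Lines are parallel.}  Let $j\notin T$, and let $x,\tilde x\in\cQ$ lie in
the same class of $\Pi_{a,j}$.  We claim that the $T$-lines through $x$ and
$\tilde x$ meet the same classes of $\Pi_{a,j}$, each in one point.

Choose $k\in T$, put $T'=(T+j)\setminus\{k\}$, and choose $\bd\in\cD$ with
$d_j=a$.  Write $b=d_k$.  Let $w$ and $\tilde w$ agree outside file $a$, with
$w_a=x$ and $\tilde w_a=\tilde x$.  By Step~1, file $b$ takes the same set of
values on $\Lambda_{b,T'}(w)$ and on $\Lambda_{b,T'}(\tilde w)$.  Again by
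Step~1, replacing $x$ with $\tilde x$ leaves $X_{\bd}$ unchanged at each of these
values.  Lemma~\ref{lem:lines}(ii) with $S=T+j$ now gives
\begin{align*}
X_{\bd}\bigl(\Lambda_{a,T}(w)\bigr)
=X_{\bd}\bigl(\Lambda_{b,T'}(w)\bigr)
=X_{\bd}\bigl(\Lambda_{b,T'}(\tilde w)\bigr)
=X_{\bd}\bigl(\Lambda_{a,T}(\tilde w)\bigr).
\end{align*}
On the $a$-fiber containing $w$ and $\tilde w$, the level sets of $X_{\bd}$ are
the classes of $\Pi_{a,j}$.  The map $X_{\bd}$ is injective on both
$(a,T)$-lines.  This proves the claim.

\emph{3) Projections give coordinates.}  Fix $a$, $T$, and a point $x_0\in\cQ$.
List $T^{\rm c}=\{j_1,\ldots,j_m\}$.  Let $C_i$ be the
$(\{j_1,\ldots,j_i\},\varnothing)$-component of $x_0$, so that
\begin{align*}
\cQ=C_0\supseteq C_1\supseteq\cdots\supseteq C_m
\end{align*}
and $C_m$ is a $T$-line.  For $x\in C_{i-1}$, Lemma~\ref{lem:grid} gives a unique
point $p_i(x)\in C_i$ in the $\Pi_{a,j_i}$-class of $x$.

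Let $T'\in\cT$ avoid $j_1,\ldots,j_{i-1}$, and consider the $T'$-line through
$x\in C_{i-1}$.  It lies in $C_{i-1}$.  If $j_i\in T'$, the line lies in one class
of $\Pi_{a,j_i}$, so $p_i$ maps it to a point.  If $j_i\notin T'$, the $T'$-line
through $p_i(x)$ lies in $C_i$.  By Step~2, $p_i$ maps the first line bijectively
onto the second.

Identify $C_m$ with $[\nu]$, and put $V_{a,T}\triangleq p_m\circ\cdots\circ p_1$.
This map is bijective on every $T$-line.  It is constant on every $T'$-line with
$T'\ne T$, because $T'$ contains some $j_i$.  Moving along a $T$-line can thus set
$V_{a,T}$ to any value while preserving all other coordinates.  Hence
$V_a=(V_{a,T})_{T\in\cT}$ maps onto $[\nu]^{\cT}$, and it is bijective because
$q=\nu^{|\cT|}$.  Each $T$-line has $\nu$ points and varies only coordinate $T$,
so it is a full coordinate line.
\end{IEEEproof}

\end{document}
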